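# Tilting for derived factorization categories without regularity or reductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano proved that an equivariant tilting module induces an equivalence of derived factorization categories under three hypotheses: the group is reductive, the endomorphism algebra has finite global dimension, and all quasi-coherent modules have finite injective dimension. We remove all three. We also allow tilting complexes, work over a base stack in any characteristic, and require generation only along the zero locus of the potential. For partial tilting complexes we obtain an embedding of coderived categories with no dimension hypothesis, and an embedding of coherent categories under a Tor-finiteness condition. We prove converses when the potential is a square.

## 1. Introduction

### 1.1. Previous results

Work over an algebraically closed field of characteristic zero. Let $G$ be an affine algebraic group with a closed normal subgroup $H$. Let $X$ be a separated $G$-scheme of finite type with an equivariant coherent algebra $\mathcal A$. Let $X\to\operatorname{Spec}R$ be an equivariant morphism to an affine variety on which $H$ acts trivially, with $[X/H]\to\operatorname{Spec}R$ proper. Let $w\in R$ be semi-invariant for a character $\chi$ of $G/H$.

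A module $T\in\operatorname{coh}_G\mathcal A$ is *partial $(G,H)$-tilting* if, in $D(\operatorname{Qcoh}_H\mathcal A)$, it is compact and has no self-extensions in nonzero degrees. It is *$(G,H)$-tilting* if it also generates that category. Put $\Lambda=\operatorname{End}_{\mathcal A}(T)^H$.

**Theorem (Hirano [H21, Theorem 1.2]).** *Assume that $G/H$ is reductive and that $\Lambda$ has finite global dimension.*

1. *If $T$ is partial $(G,H)$-tilting, there is a fully faithful functor $\operatorname{Dmod}_{G/H}(\Lambda,\chi,w)\to\operatorname{Dcoh}_G(\mathcal A,\chi,w)$.*
2. *If $T$ is $(G,H)$-tilting and every quasi-coherent $\mathcal A$-module has a finite injective resolution, these categories are equivalent.*

This generalizes a theorem of Okonek–Teleman [OT], using methods of [BDFIK]. It is the strongest tilting theorem for factorization categories that I know of. The parallel theorem for Fourier–Mukai functors [H17, Theorem 1.1], which builds on Baranovsky–Pecharich [BP], assumes smooth quasi-projective varieties, a reductive group and characteristic zero.

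### 1.2. Setting

A *stack* means a noetherian algebraic stack with affine diagonal. An *atlas* is a faithfully flat morphism of finite type from an affine scheme. A quasi-coherent algebra $\mathcal A$ on a stack is *noetherian* if its ring of sections on an atlas is right noetherian. Then $\operatorname{coh}\mathcal A$ denotes the locally finitely generated quasi-coherent right modules. The unbounded derived category $D(\mathcal A)$ is recalled in §2.

Fix a morphism of stacks $f:\mathcal X\to S$, a noetherian algebra $\mathcal A$ on $\mathcal X$, and an atlas $\operatorname{Spec}R\to S$. A subscript $R$ denotes base change along this atlas.

Fix also a line bundle $L$ on $S$ and any section $w$ of $L$, with zero set $Z$. A *factorization* is a sequence of $\mathcal A$-modules
$$E_1\to E_0\to L\otimes E_1$$
whose two cyclic compositions are $w$. As in [EP, H21], $\operatorname{Dcoh}(\mathcal A,w)$ is the homotopy category of coherent factorizations modulo the thick subcategory generated by totalizations of short exact sequences. No idempotent completion is taken. The coderived category $D^{\rm co}(\mathcal A,w)$ is defined in the same way, using quasi-coherent factorizations and the localizing subcategory.

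**Definition.** A complex $T\in D^b(\operatorname{coh}\mathcal A)$ is *partial tilting over $S$* if:

* (T1) $\operatorname{Ext}^i(T_R,T_R)=0$ for $i\ne0$;
* (T2) there is an integer $d$ such that $\operatorname{Ext}^i(T_R,M)=0$ for all $i>d$ and all $M\in\operatorname{Qcoh}\mathcal A_R$.

It is *tilting over $S$* if, in addition, the right orthogonal of $T_R$ in $D(\operatorname{Qcoh}\mathcal A_R)$ is zero.

A partial tilting complex determines a quasi-coherent algebra $\Lambda$ on $S$ with $\Lambda_R=\operatorname{End}(T_R)$, and an adjunction
$$\Phi=-\otimes^{\mathbf L}_\Lambda T:\ D(\Lambda)\rightleftarrows D(\mathcal A)\ :\Psi,\qquad (\Psi M)_R=\mathbf R\!\operatorname{Hom}(T_R,M_R).$$
These are constructed in Proposition 4.1. Assume that $\Lambda$ is noetherian, so that $\operatorname{Dcoh}(\Lambda,w)$ is defined. We consider three conditions.

* $(\mathrm{Tor}_Z)$: $\Phi N$ is bounded for every $N\in\operatorname{coh}\Lambda$ supported on $Z$.
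* $(\mathrm{Gen}_Z)$: if $M\in D(\mathcal A)$ is supported over $Z$ and $\Psi M=0$, then $M=0$.
* $(\mathrm{Fin})$: $\Psi M$ has coherent cohomology for every $M\in\operatorname{coh}\mathcal A$.

In Hirano's setting, (Fin) and the noetherianity of $\Lambda$ are automatic (§7.1). Condition $(\mathrm{Tor}_Z)$ holds if $\Lambda_R$ has finite global dimension.

### 1.3. New results

**Theorem A.** *Let $T$ be partial tilting over $S$, with $\Lambda$ noetherian.*

1. *If $(\mathrm{Tor}_Z)$ holds, then $\Phi$ induces a fully faithful exact functor*
$$\overline\Phi:\operatorname{Dcoh}(\Lambda,w)\to\operatorname{Dcoh}(\mathcal A,w).$$
2. *If $(\mathrm{Gen}_Z)$ holds, in particular if $T$ is tilting, then $(\mathrm{Tor}_Z)$ holds and $\overline\Phi$ is an equivalence. It extends to an equivalence $D^{\rm co}(\Lambda,w)\simeq D^{\rm co}(\mathcal A,w)$.*
3. *If $(\mathrm{Fin})$ holds, then $\Psi$ induces $\overline\Psi:\operatorname{Dcoh}(\mathcal A,w)\to\operatorname{Dcoh}(\Lambda,w)$. Its extension to coderived categories has a fully faithful right adjoint*
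$$D^{\rm co}(\Lambda,w)\hookrightarrow D^{\rm co}(\mathcal A,w).$$
*If $(\mathrm{Tor}_Z)$ also holds, then $\overline\Phi$ is left adjoint to $\overline\Psi$.*

**Theorem B (converse).** *In the situation of Theorem A, assume $(\mathrm{Fin})$. Suppose that $(L,w)=(L'^{\otimes2},s^2)$ for a section $s$ of a line bundle $L'$. Then:*

1. *$\overline\Psi$ has a left adjoint if and only if $(\mathrm{Tor}_Z)$ holds;*
2. *$\overline\Psi$ is an equivalence if and only if it is faithful, if and only if $(\mathrm{Gen}_Z)$ holds.*

Any potential has the same zero set as its square. So, under (Fin), these are the weakest possible conditions for the two conclusions among conditions that depend on the potential only through its zero set.

**Corollary C.** *In the setting of §1.1, let $G/H$ be arbitrary.*

1. *If $T$ is $(G,H)$-tilting, then, with no further hypothesis,*
$$\operatorname{Dcoh}_G(\mathcal A,\chi,w)\simeq\operatorname{Dmod}_{G/H}(\Lambda,\chi,w).$$
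2. *If $T$ is partial $(G,H)$-tilting, the coderived factorization category of $\Lambda$ embeds fully faithfully in that of $\mathcal A$. The coherent category embeds whenever $(\mathrm{Tor}_Z)$ holds.*

*The same holds for $T\in D^b(\operatorname{coh}_G\mathcal A)$. Properness can be weakened to the requirement that coherent sheaves on $[X/H]$ have cohomology finite over $R$.*

The coherent embedding can fail without $(\mathrm{Tor}_Z)$; see Example 6.2. In §7 we also extend [H17, Theorem 1.1] to singular schemes, arbitrary affine groups and arbitrary characteristic.

### 1.4. Method and credit

Hirano's proof uses finite projective resolutions and a splitting supplied by reductivity. We instead regard factorizations as modules over a locally free algebra of rank four on $S$, and we use flat descent before passing to any quotient category.

Several ingredients are known.

* The description of a factorization category as a quotient of a bounded derived category is found in [Ef, Proposition A.3] and [LS, §4].
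* The idea of building factorization categories from linear categories comes from Preygel [Pr].
* For relative tilting and descent without a potential, see for example [KPS, El].
* Theorem A(3) is modelled on Efimov's homological epimorphisms for certain proper push-forwards [Ef, §8].

## 2. Preliminaries

We use stable ∞-categories [HA] with cohomological indexing. The symbol $\operatorname{Hom}$ denotes morphisms in the homotopy category. Tensor products of complexes are derived. Factorization categories carry their usual dg enhancements.

Let $D(\mathcal X)$ be the symmetric monoidal ∞-category of quasi-coherent complexes [GR, Chapter 3]. Let $D(\mathcal A)$ be the category of right $\mathcal A$-modules in it. The category $D(S)$ acts on $D(\mathcal A)$ through $f^*$, and we write $V\otimes M$ for this action.

Let $p:\operatorname{Spec}B\to\mathcal X$ be an atlas. It is an affine morphism, so its Čech nerve consists of affine schemes. Let $A^n$ be the ring of sections of $\mathcal A$ on the $n$-th term. Flat descent gives
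$$D(\mathcal A)=\lim_n D(A^n).$$
The limit may be taken over the face maps only, and these are flat. Hence $D(\mathcal A)$ has a left and right complete t-structure with heart the Grothendieck category $\operatorname{Qcoh}\mathcal A$. Its cohomology functors commute with filtered colimits. Termwise pull-back to the nerve gives a t-exact, colimit-preserving functor
$$\iota:D(\operatorname{Qcoh}\mathcal A)\to D(\mathcal A).$$
Let $\operatorname{Coh}\mathcal A\subset D(\mathcal A)$ consist of the bounded objects with coherent cohomology.

**Lemma 2.1.** *Let $\mathcal A$ be noetherian.*

1. *The category $\operatorname{Qcoh}\mathcal A$ is locally noetherian. The functor $\iota$ gives equivalences $D^+(\operatorname{Qcoh}\mathcal A)\simeq D^+(\mathcal A)$ and $D^b(\operatorname{coh}\mathcal A)\simeq\operatorname{Coh}\mathcal A$.*
2. *A bounded object $N$ lies in $\operatorname{Coh}\mathcal A$ if and only if, for every $a$, the functor $\operatorname{Hom}(N,-)$ preserves direct sums of objects of $D^{\ge a}(\mathcal A)$.*

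*Proof.* (1) Every quasi-coherent sheaf on $\mathcal X$ is the union of its coherent subsheaves [LMB, Proposition 15.4]. So every $\mathcal A$-module is the union of its submodules in $\operatorname{coh}\mathcal A$. These are noetherian because $p^*$ is exact and faithful.

Every module embeds in $p_*I$ for some injective $A^0$-module $I$. Since $p^*$ and $p_*$ are t-exact, for $M$ in the heart and $i>0$ we have
$$\operatorname{Hom}_{D(\mathcal A)}(M,p_*I[i])=\operatorname{Ext}^i_{A^0}(p^*M,I)=0.$$
Every injective of the heart is a summand of some $p_*I$, so it has the same vanishing. Together with right completeness, this is the criterion of [HA, Proposition 1.3.3.7, dualized] for the first equivalence. The second is the usual consequence of local noetherianity.

(2) Direct sums of injectives are injective. If $N$ is a bounded complex of noetherian objects, the assertion follows by taking injective resolutions in degrees $\ge a$.

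Conversely, $\operatorname{Hom}(N,I[-i])=\operatorname{Hom}(H^iN,I)$ for injective $I$. So $\operatorname{Hom}(H^iN,-)$ preserves direct sums of injectives. Suppose $H^iN$ contains a strictly increasing chain $P_1\subset P_2\subset\cdots$ with union $P$. Embed $P/P_j$ in an injective $I_j$. The map $P\to\bigoplus_jI_j$ extends to $H^iN$, and all its components are nonzero. This is a contradiction, so $H^iN$ is noetherian. ∎

Let $j:S\setminus Z\to S$ be the inclusion, which is affine, and put $\mathcal O[w^{-1}]=j_*\mathcal O$. An object $M$ is *supported over $Z$* if $\mathcal O[w^{-1}]\otimes M=0$. This can be checked on cohomology. We write $D_Z(\mathcal A)$ and $\operatorname{Coh}_Z\mathcal A$ for the corresponding subcategories.

We will use the following theorem of Positselski [Po, §9]. For a locally noetherian abelian dg category, the absolute derived category of noetherian objects embeds fully faithfully in the coderived category, and its objects are compact generators. Quasi-coherent factorizations form such a dg category, since they are the modules over the noetherian algebra $\mathcal A_w$ of §3. Hence
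$$D^{\rm co}(\mathcal A,w)\simeq\operatorname{Ind}\operatorname{Dcoh}(\mathcal A,w).\tag{2.1}$$

## 3. Factorizations in a linear category

Regard $w$ as a map $L^{-1}\to\mathcal O_S$. Define a locally free $\mathcal O_S$-algebra
$$\mathcal C=\begin{pmatrix}\mathcal O&\mathcal O\\ L^{-1}&\mathcal O\end{pmatrix},\qquad
\begin{pmatrix}a&b\\ \ell&c\end{pmatrix}\begin{pmatrix}a'&b'\\ \ell'&c'\end{pmatrix}
=\begin{pmatrix}aa'+b\,w(\ell')&ab'+bc'\\ a'\ell+c\ell'&w(\ell)b'+cc'\end{pmatrix}.$$
The diagonal idempotents split a left $\mathcal C$-module as $E_0\oplus E_1$. The other two entries give maps $E_1\to E_0$ and $L^{-1}\otimes E_0\to E_1$ whose compositions are $w$. Thus left $\mathcal C$-modules in $\operatorname{Qcoh}\mathcal A$ are exactly the factorizations. Equivalently, they are the right modules over
$$\mathcal A_w=f^*\mathcal C^{\rm op}\otimes\mathcal A.$$
This algebra is noetherian because it is finite over $\mathcal A$.

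An *$S$-linear category* is a small stable ∞-category $\mathcal M$ with an action of $\operatorname{Perf}(S)$ that is exact in each variable. Examples are $\operatorname{Coh}\mathcal A$ and $\operatorname{Coh}_Z\mathcal A$. Let $\mathcal M_w$ be the stable ∞-category of left $\mathcal C$-modules in $\mathcal M$. Let $\mathcal T\subset\mathcal M_w$ be the thick subcategory generated by the *free* modules $\mathcal C\otimes M$, for $M\in\mathcal M$. Put
$$\operatorname{MF}(\mathcal M)=\mathcal M_w/\mathcal T.$$
An exact $S$-linear functor $\Theta$ induces a functor $\Theta_w$ on modules. This preserves free modules, so it induces a functor $\operatorname{MF}(\Theta)$.

**Proposition 3.1.** *Totalization gives an equivalence $\operatorname{MF}(\operatorname{Coh}\mathcal A)\simeq\operatorname{Dcoh}(\mathcal A,w)$.*

*Proof.* Left $\mathcal C$-modules in $D(\mathcal A)$ are right modules over the derived tensor product of $f^*\mathcal C^{\rm op}$ and $\mathcal A$ [HA, §§4.3.2, 4.6.3]. This is $\mathcal A_w$, since $\mathcal C$ is locally free. Lemma 2.1 therefore gives
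$$(\operatorname{Coh}\mathcal A)_w=\operatorname{Coh}\mathcal A_w=D^b(\mathsf F),$$
where $\mathsf F$ is the abelian category of coherent factorizations.

For $M\in\operatorname{coh}\mathcal A$ we have $\mathcal C\otimes M=P_0(M)\oplus P_1(M)$, where
$$P_0(M)=(L^{-1}\otimes M\xrightarrow{w}M\xrightarrow{1}M),\qquad P_1(M)=(M\xrightarrow{1}M\xrightarrow{w}L\otimes M).$$
These objects generate $\mathcal T$. In $\mathsf F$ we have $\operatorname{Hom}(P_i(M),E)=\operatorname{Hom}(M,E_i)$ and
$$\operatorname{Hom}(E,P_1(M))=\operatorname{Hom}(E_0,M),\qquad \operatorname{Hom}(E,P_0(M))=\operatorname{Hom}(L\otimes E_1,M).$$

Give $\mathsf F$ the exact structure of componentwise split sequences. The formulas show that the $P_i(M)$ are projective and injective for it. They also supply an admissible epimorphism and an admissible monomorphism
$$P_0(E_0)\oplus P_1(E_1)\twoheadrightarrow E\hookrightarrow P_1(E_0)\oplus P_0(L\otimes E_1).$$
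A morphism out of $E$ factors through the second map exactly when it is null-homotopic. So this exact category is Frobenius, and its stable category is the homotopy category $\mathsf K$ of factorizations.

By Keller–Vossieck [KV], the stable category of a Frobenius category is equivalent to its bounded derived category modulo bounded complexes of projectives. The equivalence places an object in degree zero. In our case this says that $\mathsf K\to Q$ is an equivalence, where $Q$ is the quotient of $K^b(\mathsf F)$ by the thick subcategory generated by the $P_i(M)$ and the componentwise split short exact sequences.

Totalization sends these generators to contractible factorizations, and it is the identity on objects in degree zero. So it induces the inverse equivalence $Q\to\mathsf K$.

Now divide $Q$ by the thick subcategory generated by all short exact sequences, and $\mathsf K$ by the one generated by their totalizations. This gives $D^b(\mathsf F)/\mathcal T\simeq\operatorname{Dcoh}(\mathcal A,w)$. Totalization is a dg functor, so the equivalence holds for the enhancements too. ∎

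A *tower* for $Y\in\mathcal M_w$ is a sequence $Y=Y^0\to Y^1\to\cdots$ whose maps have free fibres and become zero in $\mathcal M$. Towers exist: let $Y^{j+1}$ be the cone of the action map $\mathcal C\otimes Y^j\to Y^j$, which has a section in $\mathcal M$. Exact $S$-linear functors preserve towers.

**Lemma 3.2.** *For any tower for $Y$ and any $E\in\mathcal M_w$,*
$$\operatorname{Hom}_{\operatorname{MF}(\mathcal M)}(E,Y)=\varinjlim_j\operatorname{Hom}_{\mathcal M_w}(E,Y^j).$$

*Proof.* The maps $Y\to Y^j$ are invertible in the quotient, which gives a map from right to left. Since $\operatorname{Hom}(\mathcal C\otimes M,Y^j)=\operatorname{Hom}_{\mathcal M}(M,Y^j)$, the cohomological functor $\varinjlim_j\operatorname{Hom}(-,Y^j)$ vanishes on free modules. It therefore vanishes on $\mathcal T$.

A morphism in the quotient is a fraction $E\to Y'\xleftarrow{t}Y$, where the fibre $P$ of $t$ lies in $\mathcal T$. The composite $P\to Y\to Y^j$ is zero for large $j$, so $Y\to Y^j$ factors through $t$. This proves surjectivity.

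A map $E\to Y^j$ that vanishes in the quotient factors through an object of $\mathcal T$. It therefore vanishes in the colimit. This proves injectivity. ∎

**Proposition 3.3.** *Let $\mathcal A$ and $\mathcal B$ be noetherian algebras on stacks over $S$. A fully faithful exact $S$-linear functor $\operatorname{Coh}_Z\mathcal B\to\operatorname{Coh}_Z\mathcal A$ induces fully faithful functors*
$$\operatorname{Dcoh}(\mathcal B,w)\to\operatorname{Dcoh}(\mathcal A,w),\qquad D^{\rm co}(\mathcal B,w)\to D^{\rm co}(\mathcal A,w).$$
*If it is an equivalence, so are they.*

*Proof.* Let $\Theta$ be any fully faithful exact $S$-linear functor. Then $\Theta_w$ is fully faithful and preserves towers. By Lemma 3.2, $\operatorname{MF}(\Theta)$ is fully faithful. If $\Theta$ is an equivalence, so are $\Theta_w$ and $\operatorname{MF}(\Theta)$.

In particular, $\operatorname{MF}(\operatorname{Coh}_Z\mathcal A)\to\operatorname{MF}(\operatorname{Coh}\mathcal A)$ is fully faithful. Every object of the target is isomorphic to a factorization $E$. The map $P_1(E_1)\to E$ is invertible away from $Z$. So its cone lies in $(\operatorname{Coh}_Z\mathcal A)_w$, and it is isomorphic to $E$ in the quotient. Hence
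$$\operatorname{MF}(\operatorname{Coh}_Z\mathcal A)\simeq\operatorname{Dcoh}(\mathcal A,w).\tag{3.1}$$
The same holds for $\mathcal B$, which proves the coherent statements. The coderived statements follow from (2.1). ∎

## 4. Tilting over a stack

Let $T$ be partial tilting over $S$. Take $d$ as in (T2), and choose $b$ with $T\in D^{\le b}$.

**Proposition 4.1.** *The algebra $\Lambda$ and the adjunction $\Phi\dashv\Psi$ of §1.2 exist and have the following properties.*

1. *Both functors are $D(S)$-linear and preserve colimits, and $\Phi$ is fully faithful.*
2. *$\Phi(D^{\le0})\subset D^{\le b}$, $\ \Psi(D^{\le0})\subset D^{\le d}$, and $\Psi(D^{\ge0})\subset D^{\ge-b}$.*
3. *If $\Lambda$ is noetherian and $N\in\operatorname{Coh}\Lambda$, then $\Phi N$ has coherent cohomology.*

*Proof.* **Step 1: compactness over the atlas.** Put $h_R=\mathbf R\!\operatorname{Hom}(T_R,-):D(\mathcal A_R)\to D(R)$. It sends $D^{\ge0}$ into $D^{\ge-b}$. By (T2), it sends bounded objects of $D^{\le0}$ into $D^{\le d}$.

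For any $M\in D^{\le0}$, left completeness gives $h_RM=\lim_nh_R(\tau_{\ge-n}M)$. By (T2), the cohomology of this tower is eventually constant in each degree. Hence $h_R(D^{\le0})\subset D^{\le d}$.

It follows that $\operatorname{Hom}(T_R,M)=\operatorname{Hom}(T_R,\tau_{\ge-d}M)$ for every $M$. By Lemma 2.1(2), $T_R$ is compact in $D(\mathcal A_R)$.

**Step 2: descent.** Let $h:D(\mathcal A)\to D(S)$ be the right adjoint of $V\mapsto V\otimes T$. Let $\operatorname{Spec}R^\bullet$ be the Čech nerve of the atlas of $S$. By flat descent, $-\otimes T$ is the limit of the functors
$$-\otimes T_{R^n}:D(R^n)\to D(\mathcal A_{R^n}).$$
Call their right adjoints $h_n$.

Pull-back along an affine morphism preserves compact objects, so each $T_{R^n}$ is compact. The projection morphism $V\otimes h_nM\to h_n(V\otimes M)$ is invertible for $V=R^n$. Both sides preserve colimits, so it is invertible for all $V\in D(R^n)$.

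Consider a face map $R^n\to R^{n+1}$. Pull-back followed by push-forward along it is $R^{n+1}\otimes_{R^n}-$. Taking $V=R^{n+1}$ therefore shows that the base change morphism
$$R^{n+1}\otimes_{R^n}h_nM\to h_{n+1}(M_{R^{n+1}})$$
is invertible. When all base change morphisms are invertible, the right adjoint of a limit of functors is the limit of their right adjoints [HA, Corollary 4.7.4.18]. Thus
$$(hM)_R\simeq h_R(M_R).$$
Pull-back to the atlas is conservative and preserves colimits. So $h$ preserves colimits, and its projection morphisms $V\otimes hM\to h(V\otimes M)$ are invertible.

**Step 3: the adjunction.** Put $\Lambda=hT$. As an endomorphism object, it is an algebra in $D(S)$ acting on $T$ from the left [HA, §4.7.1]. By (T1) and Step 2 it lies in degree zero. So it is an ordinary quasi-coherent algebra, and $\Lambda_R=\operatorname{End}(T_R)$.

The relative tensor product $\Phi=-\otimes_\Lambda T$ is $D(S)$-linear and preserves colimits [HA, Theorem 4.8.4.1]. Let $\Psi$ be its right adjoint. Since $\Phi(V\otimes\Lambda)=V\otimes T$, the underlying object of $\Psi M$ in $D(S)$ is $hM$. Hence $\Psi$ preserves colimits. As a right adjoint it is lax $D(S)$-linear [HA, Corollary 7.3.2.7], and the structure maps are invertible by Step 2.

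On $V\otimes\Lambda$, the unit of the adjunction is the isomorphism $V\otimes hT\to h(V\otimes T)$. These objects generate $D(\Lambda)$ under colimits. So the unit is invertible, which proves (1).

**Step 4: bounds and coherence.** The bounds for $\Psi$ follow from Steps 1 and 2. We have $(\Phi N)_R=N_R\otimes_{\Lambda_R}T_R$, and $\Lambda_R$ generates $D^{\le0}(\Lambda_R)$ under colimits. This gives the bound for $\Phi$.

For (3), resolve $N_R$ by finitely generated free modules. Brutal truncation gives maps $P\to N_R$ with $P$ perfect and with cone in arbitrarily low degrees. Each $P\otimes_{\Lambda_R}T_R$ is coherent, so the bound for $\Phi$ gives (3). ∎

From now on $\Lambda$ is noetherian. By linearity, $\Phi$ and $\Psi$ preserve the property of being supported over $Z$.

**Proposition 4.2.**

1. *Condition $(\mathrm{Gen}_Z)$ holds if and only if the counit $\Phi\Psi M\to M$ is invertible for every $M\in\operatorname{coh}\mathcal A$ supported over $Z$.*
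2. *In that case, $\Phi$ restricts to an equivalence $\operatorname{Coh}_Z\Lambda\simeq\operatorname{Coh}_Z\mathcal A$.*
3. *If $T$ is tilting, then $(\mathrm{Gen}_Z)$ holds.*

*Proof.* (1) Since $\Phi$ is fully faithful, $\Psi$ kills the cone of every counit. So $(\mathrm{Gen}_Z)$ makes the counit invertible on all of $D_Z(\mathcal A)$.

Conversely, suppose the counit is invertible on coherent modules supported over $Z$. The objects on which it is invertible are closed under shifts and colimits. They therefore include all bounded below objects of $D_Z(\mathcal A)$. Let $M\in D_Z(\mathcal A)$ satisfy $\Psi M=0$. Then
$$\Psi(\tau_{\ge-n}M)\simeq\Psi(\tau_{<-n}M)[1]\in D^{\le d-n-2}.\tag{4.1}$$
Consequently $\tau_{\ge-n}M\simeq\Phi\Psi(\tau_{\ge-n}M)$ lies in $D^{\le b+d-n-2}$. Letting $n\to\infty$ gives $M=0$.

(2) By the proof of (1), $\Phi$ and $\Psi$ are inverse equivalences between $D_Z(\Lambda)$ and $D_Z(\mathcal A)$. Let $N\in D_Z^{\ge0}(\Lambda)$ and put $M=\tau_{<-d}\Phi N$. Then $\Psi M\in D^{\le-1}$, so
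$$\operatorname{Hom}(M,\Phi N)=\operatorname{Hom}(\Psi M,N)=0.$$
The truncation map is therefore zero, and $M=0$. This proves
$$\Phi(D_Z^{\ge0}(\Lambda))\subset D^{\ge-d}(\mathcal A).\tag{4.2}$$
Together with Proposition 4.1, it gives $\Phi(\operatorname{Coh}_Z\Lambda)\subset\operatorname{Coh}_Z\mathcal A$.

Now let $M\in\operatorname{Coh}_Z\mathcal A$. The object $\Psi M$ is bounded, and we must show that it is coherent. For $Y\in D(\Lambda)$, let $\Gamma Y\in D_Z(\Lambda)$ be the fibre of $Y\to\mathcal O[w^{-1}]\otimes Y=j_*j^*Y$. Since $j^*\Psi M=0$,
$$\operatorname{Hom}(\Psi M,Y)=\operatorname{Hom}(\Psi M,\Gamma Y)=\operatorname{Hom}(M,\Phi\Gamma Y).$$
The functor $\Phi\Gamma$ preserves direct sums. By (4.2), it sends $D^{\ge a}$ into $D^{\ge a-d}$. Applying Lemma 2.1(2), first to $M$ and then to $\Psi M$, shows that $\Psi M$ is coherent.

(3) The ∞-category $D(\operatorname{Qcoh}\mathcal A_R)$ is presentable [HA, Proposition 1.3.5.21]. So the localizing subcategory generated by $T_R$ is coreflective. Its right orthogonal is zero, so it is the whole category. Applying $\iota$, every coherent $\mathcal A_R$-module lies in the localizing subcategory of $D(\mathcal A_R)$ generated by $T_R$.

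The counit for $T_R$ is invertible on that subcategory. Apply (1) over the base $\operatorname{Spec}R$, with potential zero. It shows that $h_R$ is conservative. Hence so is $\Psi$. ∎

## 5. Proof of Theorem A

(1) By $(\mathrm{Tor}_Z)$ and Proposition 4.1, $\Phi$ restricts to a fully faithful $S$-linear functor $\operatorname{Coh}_Z\Lambda\to\operatorname{Coh}_Z\mathcal A$. Proposition 3.3 gives $\overline\Phi$.

(2) Combine Propositions 4.2 and 3.3.

(3) By (Fin) and Proposition 4.1, $\Psi$ restricts to an $S$-linear functor $\operatorname{Coh}\mathcal A\to\operatorname{Coh}\Lambda$. Put $\overline\Psi=\operatorname{MF}(\Psi)$. We use the same symbol for its colimit-preserving extension under (2.1).

A linear adjunction induces an adjunction on modules [HA, Remark 7.3.2.13]. So we have $\Phi_w\dashv\Psi_w$ between $D(\Lambda_w)$ and $D(\mathcal A_w)$, with invertible unit. Fix $N\in(\operatorname{Coh}\Lambda)_w$ and put
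$$M_n=\tau_{\ge-n}\Phi_wN\in(\operatorname{Coh}\mathcal A)_w.$$
The unit gives compatible maps $\eta_n:N\to\Psi_wM_n$. The fibre of $\eta_n$ is $\Psi_w\tau_{<-n}\Phi_wN$, which lies in $D^{\le d-n-1}$.

We claim that the following maps are bijective for all $Y\in D^{\rm co}(\mathcal A,w)$ and $Y'\in D^{\rm co}(\Lambda,w)$:
$$\varinjlim_n\operatorname{Hom}(M_n,Y)\to\operatorname{Hom}(N,\overline\Psi Y),\qquad a\mapsto\overline\Psi(a)\,\eta_n,\tag{5.1}$$
$$\varinjlim_n\operatorname{Hom}(\overline\Psi M_n,Y')\to\operatorname{Hom}(N,Y'),\qquad a\mapsto a\,\eta_n.\tag{5.2}$$

First consider the analogous maps in $(\operatorname{Coh}\mathcal A)_w$ and $(\operatorname{Coh}\Lambda)_w$. There $Y$ and $Y'$ are bounded below. So the first map is bijective by adjunction, and the second by the bound on the fibre of $\eta_n$.

Apply this to each term of a tower for $Y$, respectively $Y'$, and pass to the colimit. Since $\Psi_w$ preserves towers, Lemma 3.2 gives (5.1) and (5.2) for coherent factorizations $Y$ and $Y'$. Finally, both sides of both maps commute with filtered colimits in $Y$ and $Y'$. The claim follows from (2.1).

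Let $\rho$ be the right adjoint of $\overline\Psi$ on coderived categories. By (5.1), adjunction and (5.2),
$$\operatorname{Hom}(N,\overline\Psi\rho Y')\cong\varinjlim_n\operatorname{Hom}(M_n,\rho Y')\cong\varinjlim_n\operatorname{Hom}(\overline\Psi M_n,Y')\cong\operatorname{Hom}(N,Y').$$
The formulas show that this bijection is composition with the counit $\overline\Psi\rho Y'\to Y'$. The objects $N$ generate $D^{\rm co}(\Lambda,w)$, so the counit is invertible. Thus $\rho$ is fully faithful.

Suppose also that $(\mathrm{Tor}_Z)$ holds. By (3.1) we may take $N\in(\operatorname{Coh}_Z\Lambda)_w$. Then $M_n=\Phi_wN$ for large $n$, and (5.1) is the adjunction $\overline\Phi\dashv\overline\Psi$. ∎

## 6. Proof of Theorem B

The sufficiency of both conditions follows from Theorem A. For necessity, we recover the cohomology of a complex along $Z$ from an associated factorization.

Let $K$ be the $\mathcal C$-module $(\mathcal O\xrightarrow{s}L'\xrightarrow{s}L)$. The functor
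$$\kappa=K\otimes-:D(\mathcal A)\to D(\mathcal A_w)$$
is t-exact and is computed termwise on complexes. There is a similar functor for $\Lambda$. By linearity, $\kappa$ commutes with $\Phi$ and $\Psi$.

Choose an atlas $p:\operatorname{Spec}B\to\mathcal X$ and a trivialization of $L'$ on it. Let $A=\Gamma(p^*\mathcal A)$. For $M\in D(\mathcal A)$, write $M/s$ for the cone of $s$ acting on $p^*M$.

**Lemma 6.1.** *There is a functor $\mathcal H$ from $\operatorname{Dcoh}(\mathcal A,w)$ to finitely generated $A$-modules such that, naturally in $M\in\operatorname{Coh}\mathcal A$,*
$$\mathcal H(\kappa M)\cong\bigoplus_{i\in\mathbb Z}H^i(M/s)^{\oplus2}.$$

*Proof.* Let $K_B$ be the pull-back of $K$ to $\operatorname{Spec}B$. For a factorization $E$, the object $\operatorname{Hom}_B(K_B,p^*E)$ is a $\mathbb Z/2$-graded complex. Let $\mathcal H(E)$ be the sum of its even and odd cohomology. Forming this complex is a dg functor that preserves short exact sequences. So $\mathcal H$ descends to $\operatorname{Dcoh}(\mathcal A,w)$.

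Let $M$ be a bounded complex of coherent modules. For $E=\operatorname{Tot}(K\otimes M)$, the complex above is $\operatorname{End}_B(K_B)\otimes_Bp^*M$, with degrees taken modulo two. In terms of matrix units, the differential of $\operatorname{End}_B(K_B)$ is the graded commutator with $s(e_{01}+e_{10})$. In the basis $e_{01},\,1,\,e_{00},\,e_{10}-e_{01}$ it is given by
$$e_{01}\mapsto s\cdot1,\qquad e_{00}\mapsto s(e_{10}-e_{01}),$$
and it kills the other two basis vectors. So $\operatorname{End}_B(K_B)$ is the sum of two shifts of $B\xrightarrow{s}B$. The formula follows. ∎

*Necessity in (1).* Suppose that $\overline\Psi$ has a left adjoint. A coherent $\Lambda$-module supported on $Z$ has a finite filtration with quotients killed by $s$. So it suffices to show that $\Phi N$ is bounded when $N\in\operatorname{coh}\Lambda$ is killed by $s$.

Let $P$ be the value of the left adjoint on $\kappa N$. By (5.1),
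$$\operatorname{Hom}(P,-)\cong\varinjlim_n\operatorname{Hom}(\kappa\tau_{\ge-n}\Phi N,-)$$
on $\operatorname{Dcoh}(\mathcal A,w)$. So, in the homotopy category, the pro-object $(\kappa\tau_{\ge-n}\Phi N)_n$ is isomorphic to $P$. Apply $\mathcal H$ and take the inverse limit. Lemma 6.1 gives
$$\mathcal H(P)\cong\prod_{i\in\mathbb Z}H^i(\Phi N/s)^{\oplus2}.$$
The left side is a noetherian module, so only finitely many factors are nonzero.

By linearity, $s$ acts as zero on $H^i(p^*\Phi N)$. This module therefore embeds in $H^i(\Phi N/s)$. Hence $\Phi N$ is bounded.

*Necessity in (2).* Suppose that $\overline\Psi$ is faithful. Let $M\in\operatorname{coh}\mathcal A$ be supported over $Z$, and let $C$ be the cone of $\Phi\Psi M\to M$. Then $C$ is bounded above, has coherent cohomology, and is supported over $Z$. Also $\Psi C=0$. By Proposition 4.2(1), it suffices to prove that $C=0$.

Fix $n$. For $m\ge n$, consider the truncation map
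$$g:\tau_{\ge-m}C\to\tau_{\ge-n}C.$$
By (4.1), the source of $\Psi g$ lies in $D^{\le d-m-2}$. Its target is a fixed bounded object. So $\Psi g=0$ for large $m$.

Then $\overline\Psi(\kappa g)=0$, and faithfulness gives $\kappa g=0$ in $\operatorname{Dcoh}(\mathcal A,w)$. By Lemma 6.1, $g/s$ induces zero on cohomology. But in degrees $i\ge-n$ it induces the identity of $H^i(C/s)$. Since $n$ was arbitrary, $C/s=0$.

Thus $s$ acts invertibly on $p^*C$. As $C$ is supported over $Z$, it is zero. ∎

**Example 6.2.** The global dimension hypothesis cannot simply be deleted from part (1) of Hirano's theorem. Let $X$ be the minimal resolution of $\operatorname{Spec}R$, where $R=k[x,y,z]/(xy-z^2)$. Then $T=\mathcal O_X$ is partial tilting, with $\Lambda=R$.

Let $G=\mathbb G_m$ act trivially, and take $H=1$, $\chi=\mathrm{id}$ and $w=0$. Coherent factorizations are then bounded complexes, so the two categories are $D^b(\operatorname{mod}R)$ and $D^b(\operatorname{coh}X)$. We have $\operatorname{Ext}^i_R(k,k)\ne0$ for all $i\ge0$, where $k$ is the residue field at the singular point. Every object of $D^b(\operatorname{coh}X)$ has self-extensions in only finitely many degrees. So there is no fully faithful exact functor from the first category to the second.

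## 7. Consequences

### 7.1. Proof of Corollary C

Take $\mathcal X=[X/G]$, $S=[\operatorname{Spec}R/(G/H)]$ and $L=\mathcal O(\chi)$. These stacks have affine diagonal, and $\mathcal X_R=[X/H]$. Condition (T1) is part of the hypothesis, as is generation in the tilting case. It remains to check (T2), (Fin), and that $\Lambda$ is noetherian.

Let $p$ be an atlas of $\mathcal X_R$. The adjoint functors $p^*$ and $p_*$ are exact, and $p_*$ preserves direct sums. So compactness of $T_R$ in $D(\operatorname{Qcoh}_H\mathcal A)$ implies that $p^*T_R$ is perfect over $p^*\mathcal A_R$. Hence the sheaves $\mathcal Ext^q_{\mathcal A_R}(T_R,M)$ vanish outside a finite range of $q$ independent of $M\in\operatorname{Qcoh}\mathcal A_R$.

Descent gives a spectral sequence
$$H^i(\mathcal X_R,\mathcal Ext^q_{\mathcal A_R}(T_R,M))\Rightarrow\operatorname{Ext}^{i+q}(T_R,M).$$
In characteristic zero, a stack of finite type with affine stabilizers has finite quasi-coherent cohomological dimension [DG, Theorem 1.4.2]. This gives (T2).

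If $M$ is coherent, so are the $\mathcal Ext$ sheaves. Their cohomology is finite over $R$, by properness [Ol] or by the weaker assumption in the corollary. This proves (Fin). Taking $M$ to run through the cohomology modules of $T_R$ shows that $\Lambda_R$ is finite over $R$, hence noetherian. Theorem A now applies. ∎

Characteristic zero was used only to bound the cohomological dimension of $[X/H]$. For $H=1$, the corollary therefore holds over any field, for any affine group scheme $G$ of finite type.

### 7.2. Fourier–Mukai functors

From here on, $G$ is any affine group scheme of finite type over any field $k$.

**Corollary 7.1.** *Let $X,Y$ be separated $G$-schemes of finite type with $\chi$-semi-invariant functions $w_X,w_Y$. Let $P\in D([X\times_{\mathbb A^1}Y/G])$, and let $\Theta_0:D(X)\to D(Y)$ be the non-equivariant integral functor with kernel $P$. Suppose that $\Theta_0$ is fully faithful and preserves bounded coherent complexes. Then there is a fully faithful functor*
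$$\operatorname{Dcoh}_G(X,\chi,w_X)\to\operatorname{Dcoh}_G(Y,\chi,w_Y).$$
*It is an equivalence if $\Theta_0$ is an equivalence whose inverse also preserves bounded coherent complexes.*

*Proof.* Put $S=[\mathbb A^1/G]$, with the coordinate function as potential. Let $q_1,q_2$ be the projections to $[X/G]$ and $[Y/G]$, and put $\Theta=q_{2*}(q_1^*(-)\otimes P)$. The morphism $q_2$ is schematic, quasi-compact and separated. So $q_{2*}$ satisfies flat base change and the projection formula [GR, Chapter 3].

Hence $\Theta$ is $D(S)$-linear, and it is the limit of its base changes $\Theta_n$ to the Čech nerve $\operatorname{Spec}R^\bullet$ of $\mathbb A^1\to S$. Each $\Theta_n$ is obtained from $\Theta_0$ by passing to $R^n$-modules. So if $\Theta_0$ is fully faithful, or an equivalence, then so is each $\Theta_n$, and so is $\Theta$.

Boundedness and coherence can be checked after base change to $\mathbb A^1$. Supports are preserved by linearity. Now apply Proposition 3.3. ∎

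On smooth varieties, bounded coherent complexes are the compact objects, and they generate. So the hypotheses of [H17, Theorem 1.1] imply those above.

### 7.3. Rings

**Corollary 7.2.** *Let $A$ be a right noetherian ring, and let $T$ be a tilting complex whose endomorphism ring $B$ is right noetherian. For every central element $w\in A$,*
$$\operatorname{Dmod}(A,w)\simeq\operatorname{Dmod}(B,\,w\cdot\mathrm{id}_T).$$

*Proof.* Apply Theorem A(2) with $\mathcal X=S=\operatorname{Spec}\mathbb Z[t]$ and potential $t$, where $t$ acts on $A$ as $w$. ∎

Here $w$ may be a zero divisor, and the rings need not be finite over their centres.

### 7.4. A class of singular examples

**Corollary 7.3.** *Let $X\to\operatorname{Spec}R$ be a projective $G$-equivariant morphism of $k$-schemes of finite type, with fibres of dimension at most one. Suppose that $H^1(X,\mathcal O_X)=0$ and that $X$ has a $G$-linearized ample line bundle. Then there is a $G$-equivariant module-finite $R$-algebra $\Lambda$ such that*
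$$\operatorname{Dcoh}_G(X,\chi,w)\simeq\operatorname{Dmod}_G(\Lambda,\chi,w)$$
*for every character $\chi$ and every $\chi$-semi-invariant $w\in R$.*

*Proof.* We make Van den Bergh's construction [VdB] equivariant. Take a linearized, ample, globally generated line bundle $\mathcal L$. Choose a finite-dimensional subrepresentation $W\subset H^0(\mathcal L)$ that generates it. Dualizing gives an exact sequence
$$0\to\mathcal L^{-1}\to W^\vee\otimes\mathcal O\to\mathcal Q\to0.$$
The map $H^0(\mathcal Q)\to H^1(\mathcal L^{-1})$ is surjective, since $H^1(\mathcal O)=0$. Choose a finite-dimensional subrepresentation $V\subset H^0(\mathcal Q)$ that generates it over $R$. Pulling back gives an equivariant extension
$$0\to\mathcal L^{-1}\to\mathcal N\to V\otimes\mathcal O\to0$$
with $H^1(\mathcal N)=0$. Put $T=\mathcal O\oplus\mathcal N$.

Cohomology on $X$ vanishes above degree one, and $H^1(T)=0$. As $\mathcal L\otimes T$ is a quotient of $W\otimes T$, we also have $H^1(\mathcal L\otimes T)=0$. The bundle $T^\vee\otimes T$ is an iterated extension of copies of $T$ and $\mathcal L\otimes T$, so (T1) holds. Condition (T2) holds with $d=1$.

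The thick subcategory generated by $T$ contains $\mathcal O$ and $\mathcal L^{-1}$. When the fibres have dimension at most one, these two bundles generate $D(\operatorname{Qcoh}X)$ [VdB, Lemma 3.2.2]. So $T$ is tilting, and Theorem A(2) applies. ∎

For example, take $R=k[x,y,z]/(xy-z^n)$ with $n\ge3$. Let $a\in\mathbb G_a$ act by
$$x\mapsto x,\qquad z\mapsto z+ax,\qquad y\mapsto y+\frac{(z+ax)^n-z^n}{x}.$$
Let $X\subset\mathbb P^1_R$ be the blow-up of the invariant ideal $(x,z)$, and let $w=x$. Corollary 7.3 applies. Here $X$ has an $A_{n-2}$ singularity, so $\Lambda$ has infinite global dimension, and the group is unipotent. All three hypotheses of Hirano's theorem fail.
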